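# The ball is a local minimizer of the jamming density of random sequential adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have long indicated that random sequential adsorption of slightly non-spherical particles ends at a higher density than that of balls. We prove this in every dimension $d\ge2$. For randomly oriented copies of a convex body whose support function is within $\varepsilon$ of that of a ball in Lipschitz norm, we determine the change in jamming density up to an error $O(\varepsilon^{1+\delta})$. The first order term is positive for every non-trivial deformation. Consequently the ball is a strict local minimizer in a $C^k$ topology, and the density of spheroids has a corner at the ball. The gain is carried by a sparse dependent thinning of the arrivals, which we show by Stein's method to be close in total variation to a Poisson process.

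## 1 Introduction

Let $K\subset\mathbb R^d$ be a convex body. In random sequential adsorption (RSA), congruent copies of $K$ arrive one after another with uniformly random positions and orientations. A copy is kept if it misses all copies kept before, and is discarded otherwise. The fraction $\theta(K)$ of space that is eventually covered is the *jamming density*. The centres of the kept copies form a dependent thinning of a Poisson process, which for balls is Matérn's hard core process of type III. A formal definition is given in Section 2.

On the line, $\theta$ is Rényi's parking constant [14]. In higher dimensions, the existence of the jamming limit and Gaussian fluctuations are known for translates of a convex body [11, 15]. Explicit values are confined to essentially one-dimensional models (see [8] for a recent one), and knowledge of the dependence on shape comes from simulation. Discs reach about $0.547$. Slightly elongated ellipses and spherocylinders do better, with a peak near $0.58$ at an aspect ratio close to $2$ [5, 17, 19, 20]. The effect is discussed in [4]. Baule [2] asks for an analytical treatment of the peak, which he leaves open even for particles whose centres lie on a line.

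This raises the question whether *every* small deformation of the ball increases $\theta$. It is the RSA version of the local form of Ulam's conjecture that the ball is the worst convex body for packing in $\mathbb R^3$. For optimal packings, Kallus [6] proved the local form among centrally symmetric bodies in dimension three. For mechanically jammed random packings he gave a non-rigorous perturbative calculation in its favour [7]. For RSA we know of no proof, for any family of deformations in any dimension $d\ge2$.

We answer the question affirmatively for smooth deformations, and identify the first order term. The reason is simple to describe. A particle that arrives early has a uniform orientation, so the deformation averages out. A hole that is barely too small for a ball is instead tried in all orientations, and the best one counts. The difficulty is that RSA is not monotone in $K$, and that these holes are filled only at times of order $\varepsilon^{-d}$ or later.

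For the Poisson approximation in Theorem 3.B we follow Schuhmacher's treatment of Matérn type I competition [16]. There a thinning with a locally determined retention field is compared with a Poisson process directly in the continuum, and the comparison rests on its first two moment measures. We show that the effect of a deformation is carried, up to a small error, by a thinning of this kind. Its first moment measure matches the change in $\theta$, and its second gives a Poisson law.

Three further ideas are borrowed. The picture of late RSA as the filling of isolated simplex-shaped holes is due to Pomeau [13] and Swendsen [18]. A weighted optimization over rotations appears in [7]. Our averaging over the particle size is in the spirit of Wegner's estimate [21]. What makes these ideas usable here is a count of record values (Proposition 2.E), which shows that few particle sizes are sensitive to a deformation.

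Section 2 contains the definitions and the estimates for the late stage. Section 3 states and proves the main results. Section 4 applies them to spheroids and parallel bodies. The geometric lemmas are proved in the appendix.

## 2 Preliminaries

Throughout, $d\ge2$. We write $\mathbb B(x,a)$ for closed balls, $\mathbb S$ for the unit sphere with its uniform probability measure, $|A|$ for volume and $\#A$ for cardinality. Put
$$K_0=\mathbb B(0,\tfrac12),\qquad U=\mathbb B(0,20),\qquad U^+=\mathbb B(0,25).$$
*Cells* are the half-open cubes of the grid $(4d)^{-1}\mathbb Z^d$, and $Q$ is the cell with lowest corner $0$. Cells have diameter less than $1/4$. The positive constants $C,c,\delta$ may change from line to line. They depend only on $d$ and on any parameters shown as subscripts.

Translating or dilating $K$ does not change $\theta(K)$. We therefore take $K$ to be *normalized*, meaning that its support function is $\frac12+g$ with
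$$\int_{\mathbb S}g(u)\,du=0,\qquad \int_{\mathbb S}g(u)\,u\,du=0 .$$
We set $\varepsilon=\|g\|_\infty+\operatorname{Lip}(g)$ and always assume that $\varepsilon$ is smaller than a suitable constant.

### 2.1 The packing as a dependent thinning

Let $\eta$ be a Poisson process on $\mathbb R^d\times SO(d)\times\mathbb R_+$ with intensity Lebesgue $\otimes$ Haar $\otimes$ Lebesgue. Write its points as $(x,o_x,t_x)$, and put $\eta_s=\{x:t_x\le s\}$. We use the multivariate Mecke formula [9, Theorem 4.4] freely.

At *scale* $r\in[1,2]$, the point $x$ carries the particle $x+ro_xK$. It is *adsorbed* if this particle misses the particles of all adsorbed points with smaller times. Let $\xi_s^{K,r}$ be the set of centres adsorbed by time $s$, and let $\xi_s^r=\xi_s^{K_0,r}$. We call these the *two packings*, and write $\xi_s$ for either of them.

As in [12], the recursion is controlled by chains. Consider sequences in $\eta_s$ that start in $\mathbb B(0,L)$, have decreasing times, and make steps of length at most $3$. Let $\ell(s,L)$ be the least integer $\ell\ge L$ such that all of them stay in $\mathbb B(0,\ell)$. The expected number of such sequences with $n$ terms is at most $C_L(Cs)^n/n!$. Hence, for $s\ge1$,
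$$\mathbb P[\ell(s,L)>y]\le C_Le^{-y}\qquad\text{for }y\ge C_Ls. \tag{2.1}$$
So the packings are well defined. Up to time $s$ they are determined in $\mathbb B(0,L)$ by the order of arrival and the intersection relations of the points of $\eta_s\cap\mathbb B(0,\ell(s,L))$.

Let $\rho(K)$ be the intensity of $\xi^{K,1}_\infty$, and define $\theta(K)=\rho(K)|K|$. The map $(x,o,t)\mapsto(rx,o,r^{-d}t)$ preserves the law of $\eta$, so
$$\xi_\infty^{K,r}\ \text{ has the law of }\ r\,\xi_\infty^{K,1}. \tag{2.2}$$

**Lemma 2.A.** *For $x\neq y$ put $u=(y-x)/|y-x|$. The bodies $x+roK$ and $y+ro'K$ intersect if and only if $r\ge f$, where $f$ does not depend on $r$ and*
$$f=|y-x|\bigl(1-g(o^{-1}u)-g(-o'^{-1}u)+O(\varepsilon^2)\bigr).$$
*If the second body is $y+rK_0$, the same holds without the second $g$-term. Moreover, $|K|=|K_0|+O(\varepsilon^2)$.*

The body $K$ lies between the balls of radii $\frac12\pm\varepsilon$. Therefore, at scale $r\in[1,2]$, two particles or balls with centres $x,y$
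$$\text{intersect if }|x-y|\le r-4\varepsilon,\qquad\text{and are disjoint if }|x-y|>r+4\varepsilon. \tag{2.3}$$
In particular, the centres of either packing are more than $1/2$ apart.

### 2.2 Holes and critical radii

The *radius* of a two-point set is the distance between its points, and the radius of a $(d+1)$-point set is its circumradius. The *critical radii* of a finite set are the radii of all its subsets of these two sizes. Almost surely the centres of $\eta$ are in general position: no $d+1$ lie on a hyperplane, no $d+2$ lie on a sphere, and different subsets have different radii.

Put $\phi_X(z)=\operatorname{dist}(z,X)$. A *vertex* of $X$ is a point $w$ with $d+1$ nearest points in $X$, and its radius is $\phi_X(w)$.

**Lemma 2.B.** *Let $X$ be locally finite and in general position. Every local maximum of $\phi_X$ is a vertex. If $r\in[1,2]$, $0\le b<2^{-8}$, $\phi_X(z)\ge r-b$, and $\phi_X\le r+b$ on $\mathbb B(z,1/4)$, then there is a vertex $w$ with $|w-z|\le4\sqrt b$ and $|\phi_X(w)-r|\le b$.*

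**Lemma 2.C.** *Let $s,\ell\ge1$, $0<b\le1$ and $r\in[1,2]$. For the set $\eta_s\cap\mathbb B(0,\ell)$, each of the following events has probability at most $C(s\ell)^Cb^c$:*

(a) *some critical radius is within $b$ of $r$;*

(b) *two different subsets have radii that are at most $4$ and differ by at most $b$;*

(c) *some point is within $b$ of a sphere of radius at most $4$ through $d+1$ other points.*

Let $\mathcal C(s,L)$ be the set of critical radii of $\eta_s\cap\mathbb B(0,\ell(s,L))$. By (2.1),
$$\mathbb E\bigl(\#\mathcal C(s,L)\bigr)^p\le C_{L,p}\,s^{(d+1)^2p}. \tag{2.4}$$
As $r$ varies, $\xi_s^r\cap\mathbb B(0,L)$ takes at most $\#\mathcal C(s,L)+1$ values. By (2.3), it equals $\xi_s^{K,r}\cap\mathbb B(0,L)$ whenever $\operatorname{dist}(r,\mathcal C(s,L))>4\varepsilon$.

### 2.3 Estimates for the late stage

Call $z$ *vacant* at time $s$ if $\phi_{\xi_s}(z)\ge r-4\varepsilon$. We use the same $\varepsilon$ for both packings. An adsorbed centre is vacant at all times before its arrival. We say that $U$ is *split* at time $s$ if it contains two vacant points at distance at least $1/4$.

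**Proposition 2.D.** *There is a $\delta_0>0$ such that the following holds for $s\ge2$ and $\varepsilon\le s^{-1/(2d)}$, with exceptional events that do not depend on $K$.*

(i) *Outside an event $\mathcal B_s$ of probability at most $Cs^{-\delta_0}$, the set $U$ is not split at time $s$, for either packing and any $r\in[1,2]$.*

(ii) *Outside an event of probability at most $C_{J,L}s^{1-cJ}$, for no $r\in[1,2]$ does $\mathbb B(0,L)$ contain $J$ points that are more than $1/2$ apart and vacant at time $s$ in the packing of balls.*

*Proof.* We may assume that $s$ is large. Let $\mathcal D_\tau$ be the event that every point of $\mathbb B(0,21)$ is within $\tau^{-1/(2d)}$ of $\eta_\tau$. Then $\mathbb P(\mathcal D_\tau^c)\le Ce^{-c\sqrt\tau}$. Each point of $\eta_\tau$ is within $r+4\varepsilon$ of $\xi_\tau$. So on $\mathcal D_\tau$, if $\varepsilon\le\tau^{-1/(2d)}$,
$$\phi_{\xi_\tau}\le r+5\tau^{-1/(2d)}\quad\text{on }\mathbb B(0,21). \tag{2.5}$$

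Let $N$ bound the number of points in $U^+$ that are more than $1/2$ apart. For a large constant $M$, put
$$\tau_j=s^{M^{j-N-1}}\quad(0\le j\le N+1),\qquad b_j=5\tau_{j+1}^{-1/(2d)}=5\tau_j^{-M/(2d)}.$$
Suppose that all $\mathcal D_{\tau_j}$ hold, and fix a packing and a scale. One of the $N+1$ intervals $(\tau_j,\tau_{j+1}]$ sees no adsorption in $U^+$. For this $j$, the set $X=\xi_{\tau_{j+1}}\cap U^+$ is contained in $\eta_{\tau_j}$, and $\phi_X\le r+b_j$ on $\mathbb B(0,21)$. By Lemma 2.B, each point of $U$ that is vacant at time $s$ is within $4\sqrt{b_j}$ of a vertex of $X$ whose radius is within $b_j$ of $r$.

If $U$ is split, we obtain two different such vertices. Then event (b) of Lemma 2.C occurs for $\eta_{\tau_j}\cap U^+$ with $b=2b_j$. For large $M$ this has probability at most $C\tau_j^{-1}$. A union over $j$ proves (i) with $\delta_0=M^{-N-1}$.

For (ii), let $r'$ be the point nearest to $r$ in a grid of mesh $1/\lceil s\rceil$ in $[1,2]$. If $U$ contains a vacant point, then some $\mathcal D_{\tau_j}$ fails, or for some $j$ a critical radius of $\eta_{\tau_j}\cap U^+$ is within $2b_j$ of $r'$. For fixed $r'$, this event has probability at most $Cs^{-\delta_0}$ and depends only on the centres in $U^+$. Its translates by vectors more than $50$ apart are independent. Among $J$ points that are more than $1/2$ apart, at least $cJ$ lie in cells whose corners are more than $50$ apart. A union over these cells and over $r'$ gives (ii). ∎

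The set $\mathcal C(s,25)$ grows like a large power of $s$. The next result replaces it by a much smaller set.

**Proposition 2.E.** *For $s\ge2$ there is a random finite set $\mathcal R_s$, not depending on $K$, with $\mathbb E(\#\mathcal R_s)^2\le Cs^{\delta_0/4}$ and the following property. If $\varepsilon\le s^{-1/(2d)}$, $r\in[1,2]$ and $\operatorname{dist}(r,\mathcal R_s)>4\varepsilon$, then $\xi_s^{K,r}\cap U^+=\xi_s^r\cap U^+$, and the circumradius of any $d+1$ points of this set belongs to $\mathcal R_s$.*

*Proof.* For bounded $s$, take $\mathcal R_s=\mathcal C(s,25)$. Otherwise fix a small $\beta>0$ and then a large even integer $J$. Put
$$s'=s^\beta,\qquad L=4J+40,\qquad m=s^{\beta/(J+1)}.$$
Given a set $X$ and a cell $q$, call $y\in\eta_s\cap q$ a *record* for $X$ if $\phi_X(y)$ exceeds $\phi_X(y')$ for all earlier points $y'$ in $q$. Let $N_L$ bound the number of centres of a packing in $\mathbb B(0,L)$. Consider the event that both of the following hold:

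1. The conclusion of Proposition 2.D(ii) holds at time $s'$, with $J/2$ in place of $J$.
2. Each set $X\subset\eta_s\cap\mathbb B(0,L+1)$ with $\#X\le N_L+J$ has at most $m$ records in each cell that meets $\mathbb B(0,L)$.

For fixed $X$ and $n$ independent uniform points, the number $H$ of records satisfies $\mathbb E2^H\le\prod_{i\le n}(1+1/i)=n+1$. Inserting $k$ points raises $H$ by at most $k$. By the Mecke formula, condition 2 therefore fails with probability at most $C_Js^{C_J}2^{-m}$. If $J$ is large, the whole event fails with probability at most $Cs^{-4(d+1)^2}$. When it fails, set $\mathcal R_s=\mathcal C(s,25)$. By (2.4), this contributes $O(1)$ to $\mathbb E(\#\mathcal R_s)^2$.

On the event, define a family $\mathcal X$ of sets as follows. Start from any of the sets $\xi^r_{s'}\cap\mathbb B(0,L)$, $r\in[1,2]$. Add at most $J$ points in succession, each of them a record for the current set in a cell that meets $\mathbb B(0,L)$. Let $\mathcal R_s$ consist of $\mathcal C(s',L)$ together with, for all $X\in\mathcal X$, the circumradii in $X$ and the finite values of $\phi_X$ at the records for $X$ in these cells. Then
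$$\#\mathcal R_s\le C_J\bigl(\#\mathcal C(s',L)+1\bigr)m^{J+1}.$$
By (2.4), the required moment bound holds if $\beta$ is small.

Now let $\operatorname{dist}(r,\mathcal R_s)>4\varepsilon$. At time $s'$ the two packings have the same set $X_0$ of centres in $\mathbb B(0,L)$. Let $Y$ be the set of points adsorbed during $(s',s]$ by at least one packing. The points of $Y\cap\mathbb B(0,L-3)$ are vacant at time $s'$, so by condition 1 there are fewer than $J$ of them. Join points of $Y$ that are at distance at most $4$. The components that meet $U^+$ lie in $\mathbb B(0,25+4J)$. List their points as $y_1,\dots,y_k$ in order of arrival, where $k<J$.

Suppose that $y_1,\dots,y_{i-1}$ are adsorbed by both packings and that $X=X_0\cup\{y_1,\dots,y_{i-1}\}$ belongs to $\mathcal X$. Let $q$ be the cell of $y_i$. In both packings, $X$ contains every centre within distance $3$ of $q$ that was adsorbed before $y_i$. Looking at the packing of balls, we see that $\phi_X\le r$ at all earlier points of $q$.

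If $\phi_X(y_i)\le r$, then $y_i$ is adsorbed only by the $K$-packing, so $\phi_X(y_i)>r-4\varepsilon$. The current record value in $q$ then lies in $(r-4\varepsilon,r]$, which is impossible. Hence $\phi_X(y_i)>r$, and $y_i$ is a record. It follows that $\phi_X(y_i)>r+4\varepsilon$. So both packings adsorb $y_i$, and $X\cup\{y_i\}\in\mathcal X$. Induction completes the proof. ∎

We record two consequences. Put $\delta_1=\delta_0/4$. By the Cauchy–Schwarz inequality,
$$\mathbb E\bigl(\#\mathcal R_{t'}\,1_{\mathcal B_t}\bigr)\le Ct^{-\delta_1}\qquad\text{for }2\le t\le t'\le t^2. \tag{2.6}$$
For $\varepsilon>0$ let $s_*=\varepsilon^{-2d}$. On $\mathcal D_{s_*}$, a vacant point in $U$ at time $s_*$ forces $\operatorname{dist}(r,\mathcal R_{s_*})\le5\varepsilon$, by (2.5), Lemma 2.B and Proposition 2.E. Therefore, for either packing,
$$\int_1^2\mathbb P[\,U\text{ is split at time }s_*]\,dr\le C\varepsilon s_*^{-\delta_1}. \tag{2.7}$$

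### 2.4 A distance estimate for locally dependent thinnings

Write $\operatorname{Po}(\mu)$ for the law of the Poisson process with intensity measure $\mu$, and $d_{TV}$ for the total variation distance.

**Theorem 2.F** (Barbour and Brown [1, Theorem 2.4], in the form of [16, Theorem 2.C(i)]). *Let $\zeta$ be a point process on a compact cube $W$. Suppose that it has a density with respect to the unit rate Poisson process and a finite expectation measure $\mu$. Partition $W$ into finitely many Borel sets $q$. For each $q$, let $N_q\supset q$ be a union of such sets for which $\zeta|_q$ and $\zeta|_{W\setminus N_q}$ are independent. Then*
$$d_{TV}\bigl(\mathscr L(\zeta),\operatorname{Po}(\mu)\bigr)\le\sum_q\mu(q)\mu(N_q)+\sum_q\mathbb E\bigl[\zeta(q)(\zeta(N_q)-1)\bigr].$$

The bound in [16] has a third term, which measures long range dependence. By [16, Proposition A.A], it vanishes under the independence assumed here. We also use the standard inequality $d_{TV}(\operatorname{Po}(\mu),\operatorname{Po}(\mu'))\le\|\mu-\mu'\|$.

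## 3 The expansion of the jamming density

### 3.1 Setting

Let $\Sigma$ be the space of sets $\mathbf u=\{u_0,\dots,u_d\}\subset\mathbb S$ whose convex hull contains the origin in its interior. For $\mathbf u\in\Sigma$, define weights $\lambda_i>0$ by $\sum_i\lambda_i=1$ and $\sum_i\lambda_iu_i=0$. Put
$$\Gamma_g(\mathbf u)=-\min_{o\in SO(d)}\sum_{i=0}^d\lambda_i\,g(ou_i). \tag{3.1}$$
The sum has mean zero in $o$, so $0\le\Gamma_g\le\|g\|_\infty$.

A *peak* of a set $X$ is a point $v$ with $\phi_X(v)\le3$ such that $\phi_X(z)<\phi_X(v)$ for all other $z\in\mathbb B(v,7)$. This property depends only on $X\cap\mathbb B(v,10)$, and distinct peaks are more than $7$ apart. A peak is a vertex. The directions from it to its $d+1$ nearest points form an element of $\Sigma$, called its *shape*.

A *closing pair* at time $s$ is a pair $(r,v)\in[1,2]\times Q$ such that $v$ is a peak of $\xi_s^r$ of radius exactly $r$. With $Z=|Q|\int_1^2r^{-d}\,dr$, define a measure on $\Sigma$ by
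$$\nu_s(A)=Z^{-1}\,\mathbb E\sum_{(r,v)}r\,1\{\text{the shape of }v\text{ lies in }A\}, \tag{3.2}$$
where the sum runs over the closing pairs at time $s$. This measure refers only to the packing of balls.

Finally, call an adsorbed particle of the $K$-packing, with centre $y$, *exceptional* if at its arrival every ball of diameter $r$ centred in $\mathbb B(y,r/2)$ would have hit an earlier particle. Let $\zeta^r$ be the point process of the exceptional centres, and put $\zeta=\zeta^1$.

### 3.2 Results

**Theorem 3.A.** *As $s\to\infty$, the measures $\nu_s$ converge in total variation to a finite measure $\nu$. Put $\kappa(g)=\int_\Sigma\Gamma_g\,d\nu$. There are constants $c,C,\delta>0$, depending only on $d$, such that every normalized convex body $K$ with $\varepsilon\le c$ satisfies*

(i) $\ \bigl|\theta(K)-\theta(K_0)-|K_0|\,\kappa(g)\bigr|\le C\varepsilon^{1+\delta}$;

(ii) $\ c\|g\|_{L^1(\mathbb S)}\le\kappa(g)\le C\|g\|_\infty$.

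The next theorem says that the exceptional particles account for the whole first order gain. It also gives their law in windows of volume of order $1/\varepsilon$, where a bounded number of them is expected.

**Theorem 3.B.** *Under the same assumptions, $\zeta$ has intensity $\kappa(g)+O(\varepsilon^{1+\delta})$. For $W=[-n,n]^d$ with $n\in\mathbb N$,*
$$d_{TV}\bigl(\mathscr L(\zeta|_W),\operatorname{Po}(\kappa(g)\,\mathrm{Leb}|_W)\bigr)\le C|W|\,\varepsilon^{1+\delta}.$$

**Corollary 3.C** (Local minimality of the ball). *There are $k=k(d)\in\mathbb N$ and $c>0$ such that every normalized convex body with $\|g\|_{C^k}\le c$ satisfies*
$$\theta(K)\ge\theta(K_0)+c\|g\|_{L^1(\mathbb S)}.$$
*In particular, every convex body that is $C^k$-close to a ball, and is not a ball, has a strictly larger jamming density.*

**Remark 3.D** (Comparison with [6] and [7]). Unlike the theorem on optimal packings in [6], Corollary 3.C needs no central symmetry and holds in every dimension $d\ge2$. The term $\kappa(g)$ is a rigorous RSA counterpart of the force-weighted optimum over rotations in [7]. On the other hand, we make no claim for the Hausdorff topology or about global minimality. Simulated densities of regular polygons lie below that of the disc [22], which suggests that some regularity is necessary. We do not compute $\nu$ or optimize $\delta$ and $k$.

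### 3.3 Proofs

*Proof of Theorem 3.A.* We may assume that $\varepsilon>0$.

**Step 1: the measure $\nu$.** In this step we apply Section 2.3 to $K_0$, with $0$ in place of $\varepsilon$. If $(r,v)$ is a closing pair at time $t$, then $r\in\mathcal R_t$ by Proposition 2.E. So there are at most $\#\mathcal R_t$ closing pairs.

Let $t\le t'\le t^2$, and suppose that $\mathcal B_t$ does not occur. Let $(r,v)$ be a closing pair at time $t$ or at time $t'$. Then $v$ is vacant at time $t$, so any later adsorption in $U$ is within $1/4$ of $v$. There is no such adsorption by time $t'$. In the first case this is because $\phi_{\xi^r_t}\le r$ near $v$, and in the second because $\phi_{\xi^r_{t'}}(v)=r$. Hence the closing pairs at the two times, and their shapes, coincide.

By (2.6), $\|\nu_{t'}-\nu_t\|\le Ct^{-\delta_1}$. Summing over repeated squarings of $t$ shows that a finite limit $\nu$ exists, with
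$$\|\nu-\nu_s\|\le Cs^{-\delta_1}. \tag{3.3}$$

**Step 2: counting holes in place of future particles.** Fix either packing and a scale $r$. Call a peak $v$ of $\xi_t$ *open* if some further particle of that packing, centred in $\mathbb B(v,1/4)$, would miss all particles adsorbed by time $t$. By (2.3), a peak is open if its radius exceeds $r+4\varepsilon$, and is not open if its radius is at most $r-4\varepsilon$. Let $\Pi_t$ consist of $\xi_t$ and its open peaks, and put $\Pi_\infty=\xi_\infty$.

Call an open peak $v$ *clean* if all points of $\mathbb B(v,10)$ that are vacant at time $t$ lie in $\mathbb B(v,1/4)$. In that case exactly one more centre is ever adsorbed in $\mathbb B(v,10)$, and it lies in $\mathbb B(v,1/4)$. Indeed, the admissible placements have positive measure, and any two of them overlap. We say that this centre *fills* $v$. Until it arrives, $v$ remains an open peak. Afterwards, no peak in $\mathbb B(v,1/4)$ is open.

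So for each $t'\in(t,\infty]$, the ball $\mathbb B(v,1/4)$ contains exactly one point of $\Pi_{t'}\setminus\xi_t$. By stationarity, these points have the same intensity as the clean peaks. It follows that
$$\mathbb E\#(\Pi_{t'}\cap Q)-\mathbb E\#(\Pi_t\cap Q)=\mathbb ED_{t,t'},$$
where
$$\begin{aligned}D_{t,t'}={}&\#\{y\in(\Pi_{t'}\setminus\xi_t)\cap Q:\ y\text{ is not within }1/4\text{ of a clean peak of }\xi_t\}\\&-\#\{\text{open peaks of }\xi_t\text{ in }Q\text{ that are not clean}\}.\end{aligned}$$
Clearly $|D_{t,t'}|\le2$.

We claim that $D_{t,t'}=0$ if $U$ is not split at time $t$. Let $y\in Q$ be a point of $\Pi_{t'}\setminus\xi_t$ or an open peak of $\xi_t$. Then $y$ is vacant at time $t$, and some placement centred at a point $z\in\mathbb B(y,1/4)$ is admissible at that time. The vacant part of $U$ contains $y$ and $z$ and has diameter less than $1/4$. The maximizer $v$ of $\phi_{\xi_t}$ on $U$ lies in this part. It is unique, because different vertices have different radii, and its radius is at most $r+1/4$. Thus $v$ is a clean peak within $1/4$ of $y$. If $y$ is itself a peak of $\xi_t$, then $y=v$. This proves the claim.

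**Step 3: removing the late stage.** Let $\Delta_t(r)$ be $\#(\Pi_t\cap Q)$ for the $K$-packing minus the same quantity for the packing of balls. By (2.2),
$$\int_1^2\mathbb E\Delta_\infty(r)\,dr=Z\bigl(\rho(K)-\rho(K_0)\bigr).$$
Given $s\in[2,s_*]$, put $s_0=s$ and $s_{j+1}=\min(s_j^2,s_*)$, stopping when $s_n=s_*$.

Suppose that $\operatorname{dist}(r,\mathcal R_{s_{j+1}})>4\varepsilon$. By Proposition 2.E, the packings agree in $U^+$ up to time $s_{j+1}$. The radii of their peaks in $\mathbb B(0,1)$, at times $s_j$ and $s_{j+1}$, are more than $4\varepsilon$ away from $r$. So the same peaks are open and the same peaks are clean, and $D_{s_j,s_{j+1}}$ has the same value for both packings. Outside $\mathcal B_{s_j}$, both values are zero for every $r$. By (2.6),
$$\int_1^2\bigl|\mathbb E\Delta_{s_{j+1}}-\mathbb E\Delta_{s_j}\bigr|\,dr\le C\varepsilon\,\mathbb E\bigl(\#\mathcal R_{s_{j+1}}1_{\mathcal B_{s_j}}\bigr)\le C\varepsilon s_j^{-\delta_1}.$$
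The passage from $s_*$ to $\infty$ is covered by the claim in Step 2 and by (2.7). Summation gives
$$Z\bigl(\rho(K)-\rho(K_0)\bigr)=\int_1^2\mathbb E\Delta_s(r)\,dr+O(\varepsilon s^{-\delta_1}). \tag{3.4}$$

**Step 4: the early stage.** Put
$$s=\varepsilon^{-\gamma},\qquad\sigma=\varepsilon^{1/4},\qquad\mathcal C=\mathcal C(s,25),$$
and let $\ell_0=Cs$ be large enough for (2.1) to apply with $L=25$. Let $\mathcal G$ be the event that $\ell(s,25)\le\ell_0$ and that none of the events of Lemma 2.C occurs for $\eta_s\cap\mathbb B(0,\ell_0)$, with $b=\sigma$ and $r\in\{1,2\}$. By (2.1), (2.4) and Lemma 2.C, we can fix $\gamma>0$ so small that
$$\mathbb E(\#\mathcal C\,1_{\mathcal G^c})+\varepsilon^{1/2}\,\mathbb E\#\mathcal C\le C\varepsilon^\delta. \tag{3.5}$$

The function $\Delta_s(r)$ is bounded and vanishes unless $r$ is within $4\varepsilon$ of $\mathcal C$. There are at most $\#\mathcal C$ closing pairs. Hence $\mathcal G^c$ contributes $O(\varepsilon^{1+\delta})$ both to the integral in (3.4) and to $\int\Gamma_g\,d\nu_s$.

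Condition on the positions and times of $\eta$, and suppose that $\mathcal G$ holds. The orientations remain independent and uniform. The windows $[R-4\varepsilon,R+4\varepsilon]$ with $R\in\mathcal C\cap(1,2)$ are disjoint and lie in $[1,2]$. We integrate $\Delta_s$ over each of them.

Suppose first that $R=|x-y|$ is the radius of a pair. In its window only the relation between $x$ and $y$ changes, and openness is decided by comparing the radius of a peak with $R$. For balls, $\#(\Pi_s\cap Q)$ equals some $n_-$ for $r<R$ and some $n_+$ for $r\ge R$. For $K$ it takes the same two values, but switches at the number $f$ of Lemma 2.A. The integral is $(n_+-n_-)(R-f)$. The numbers $n_\pm$ do not depend on the orientations, and $g$ has mean zero. So the conditional expectation is $O(\varepsilon^2)$.

Suppose next that $R$ is a circumradius, with circumcentre $v$. In its window the two packings have the same constant set of centres in $U^+$. The integral is zero unless $(R,v)$ is a closing pair. In that case it is $R^K-R$, where $R^K$ is the scale at which $v$ ceases to be open for $K$. Let $\mathbf u$ be the shape of $v$, and let $x_i=v+Ru_i$. By Lemma A.A,
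$$R^K-R=R\,\Gamma_g(\mathbf u)-R\sum_i\lambda_i\,g(-o_{x_i}^{-1}u_i)+O(\varepsilon^{3/2}).$$
The middle term has conditional mean zero.

Summing over the windows and using (3.5), we obtain
$$\int_1^2\mathbb E\Delta_s(r)\,dr=Z\int\Gamma_g\,d\nu_s+O(\varepsilon^{1+\delta}).$$
With (3.3) and (3.4), this gives $\rho(K)=\rho(K_0)+\kappa(g)+O(\varepsilon^{1+\delta})$. Since $|K|=|K_0|+O(\varepsilon^2)$, statement (i) follows.

**Step 5: positivity.** The upper bound in (ii) is clear. For the lower bound put $G(o)=\sum_i\lambda_ig(ou_i)$. This function has mean zero, so $\Gamma_g\ge\frac12\int|G|\,do$.

By Lemma A.B, $\nu$ dominates a positive multiple of the uniform measure on a product $A_0\times\dots\times A_d$ of open caps, on which $\lambda_0\ge c$. Fix $o$ and $u_1,\dots,u_d$. Let $l$ be the linear function that agrees with $g$ at $ou_1,\dots,ou_d$. Since $\sum_i\lambda_iu_i=0$,
$$G(o)=\lambda_0\,(g-l)(ou_0).$$
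Integrating over $u_0$ first, we find
$$\kappa(g)\ge c\int e(oA_0)\,do,\qquad\text{where }e(A)=\min_{l\text{ linear}}\int_A|g-l|.$$

Cover $\mathbb S$ by a fixed finite family of rotated copies $A^1,\dots,A^p$ of $A_0$. For some $o$ we have $\sum_je(oA^j)\le C\kappa(g)$. If two of these caps overlap, their minimizing linear functions differ by at most $C\kappa(g)$, since all norms on the space of linear functions are equivalent. The sphere is connected, so a single linear function $l$ satisfies $\|g-l\|_{L^1}\le C\kappa(g)$. Finally, $g$ is orthogonal to $l$, so
$$\|l\|_{L^2}^2=\int(l-g)\,l\le C\|g-l\|_{L^1}\|l\|_{L^2}.$$
Hence $\|g\|_{L^1}\le C\kappa(g)$. ∎

*Proof of Theorem 3.B.* We work with the $K$-packing and keep the notation of the previous proof, decreasing $\gamma$ if necessary. Let $y$ be an exceptional centre. By (2.3) and Lemma 2.B, the centres adsorbed before $y$ have a vertex $w(y)$ within $C\sqrt\varepsilon$ of $y$, whose radius is within $4\varepsilon$ of $r$.

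**Step 1: reduction to a local thinning.** Call an exceptional centre $y\in Q$ *regular* if $t_y>s$ and $U$ is not split at time $s$. We show that
$$\int_1^2\mathbb P[\,Q\text{ contains an exceptional centre that is not regular}\,]\,dr\le C\varepsilon^{1+\delta}. \tag{3.6}$$

If $t_y\le s$, then $y$ is within $C\sqrt\varepsilon$ of the circumcentre of $d+1$ other points of $\eta_s\cap U^+$, and these points confine $r$ to an interval of length $8\varepsilon$. By the Mecke formula, this case contributes at most $Cs^{d+2}\varepsilon^{1+d/2}$.

Otherwise $U$ is split at time $s$. Let $s_j$ be the last of the times $s_0,\dots,s_n$ at which it is split. The case $j=n$ is covered by (2.7). If $j<n$, the centres that define $w(y)$ arrived by time $s_{j+1}$. Indeed, one that arrived later would, together with $y$, make $U$ split at time $s_{j+1}$. Thus $\operatorname{dist}(r,\mathcal R_{s_{j+1}})\le4\varepsilon$, and $\mathcal B_{s_j}$ occurs. Summing (2.6) over $j$ proves (3.6).

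**Step 2: the first moment measure.** Call an open peak $v$ of $\xi_s$ *tight* if every ball of diameter $r$ centred in $\mathbb B(v,1/4)$ hits a particle adsorbed by time $s$. The radius of a tight peak is within $4\varepsilon$ of $r$. A regular exceptional centre fills a clean peak, and the centre that fills a clean peak is exceptional exactly when the peak is tight.

A tight peak in $Q$ that is not clean requires $\mathcal B_s$ and $\operatorname{dist}(r,\mathcal R_s)\le4\varepsilon$. By (2.6), (3.6) and stationarity,
$$\int_1^2\mathbb E\zeta^r(Q)\,dr=\mathbb E\int_1^21\{Q\text{ contains a tight peak}\}\,dr+O(\varepsilon^{1+\delta}).$$
Outside $\mathcal G$, the integral on the right is at most $8\varepsilon\,\#\mathcal C$. On $\mathcal G$, it is the sum of $(R^K-R^0)_+$ over the closing pairs, in the notation of Lemma A.A. Each summand equals $R\,\Gamma_g+O(\varepsilon^{3/2})$. As in (2.2), $\zeta^r$ has the law of $r\zeta$. So (3.3) and (3.5) give the stated intensity.

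**Step 3: the second moment measure.** Run the packing using only the points of $\eta$ with centres in $\mathbb B(0,\ell_0)$. Let $\zeta'_Q$ consist of its regular exceptional centre in $Q$, if there is one. Define $\zeta'_q$ for the other cells by translation. Put $\zeta'=\sum_q\zeta'_q$, where the sum runs over the cells of $2W$.

If $\ell(s,25)\le\ell_0$, this local packing agrees with the true one in $U^+$ up to time $s$. If in addition $U$ is not split and $Q$ contains a vacant point, all later adsorptions in $U$ are confined to $\mathbb B(0,1/2)$, and they agree as well. By (2.1) and (3.6),
$$\int_1^2\mathbb P[\zeta'_q\ne\zeta^r|_q]\,dr\le C\varepsilon^{1+\delta}. \tag{3.7}$$
Also $\mathbb E\zeta'(q)\le\mathbb E\zeta^r(q)+Ce^{-s}\le C\varepsilon$ for every $r$.

Let $N_q$ be the union of the cells of $2W$ whose corners are within $2\ell_0$ of the corner of $q$. Then $\zeta'|_q$ is independent of $\zeta'$ outside $N_q$. The process $\zeta'$ is a finite selection of centres of $\eta$, so its law has a density with respect to the unit rate Poisson process. Thus Theorem 2.F applies. Its first sum is at most $C|W|s^d\varepsilon^2$.

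For the second sum, consider $q=Q$ and a different cell $q'\subset N_Q$. Suppose that $\zeta'$ has a point in each. Outside an event of probability $Ce^{-s}$, these are centres of the true packing, so they are more than $1/2$ apart and their vertices $w(\cdot)$ differ. By regularity, both vertices are formed by points of $\eta_s$. Hence two different subsets of $\eta_s\cap\mathbb B(0,4\ell_0)$ have radii within $4\varepsilon$ of $r$.

The set of such $r$ is empty unless event (b) of Lemma 2.C occurs with $b=8\varepsilon$. Its length is at most $8\varepsilon$ times the number of critical radii. By the Cauchy–Schwarz inequality,
$$\int_1^2\mathbb E[\zeta'(Q)\zeta'(q')]\,dr\le Cs^C\varepsilon^{1+c}.$$

Let $T(r)$ be the total variation distance between $\zeta^r|_{2W}$ and the Poisson process with the same expectation measure. The estimate (3.7) controls the replacement of $\zeta^r$ by $\zeta'$, both in the process and in its expectation measure. For small $\gamma$ we obtain
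$$\int_1^2T(r)\,dr\le C|W|\varepsilon^{1+\delta}.$$
Since $rW\subset2W$ and $\zeta^r$ has the law of $r\zeta$, every $T(r)$ bounds the corresponding distance for $\zeta|_W$. Step 2 allows us to replace the intensity by $\kappa(g)$. ∎

*Proof of Corollary 3.C.* The Gagliardo–Nirenberg inequality [10] on the sphere gives
$$\varepsilon\le C_k\|g\|_{L^1}^{1-\vartheta}\|g\|_{C^k}^{\vartheta},\qquad\vartheta=\frac d{k+d-1}.$$
Choose $k$ so large that $(1+\delta)(1-\vartheta)\ge1$. For small $\|g\|_{C^k}$ we then have $\varepsilon^{1+\delta}\le C\|g\|_{L^1}\|g\|_{C^k}^\vartheta$. The error in Theorem 3.A(i) is therefore at most half of the lower bound for $|K_0|\kappa(g)$ given by (ii). The last assertion follows because normalization is continuous in $C^k$. ∎

## 4 Applications

We treat the two families of shapes that appear most often in simulations. We use that $\kappa$ is positively homogeneous and Lipschitz with respect to $\|\cdot\|_\infty$.

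### 4.1 Ellipses and spheroids

Let $E_\alpha$ be the ellipsoid with one axis of length $\alpha$ and $d-1$ axes of length $1$. For $\mathbf u\in\Sigma$, let $m_-(\mathbf u)$ and $m_+(\mathbf u)$ be the smallest and largest eigenvalues of $\sum_i\lambda_iu_iu_i^{\mathsf T}$.

**Proposition 4.A.** *As $\alpha\to1$,*
$$\theta(E_\alpha)=\theta(K_0)+a_+(\alpha-1)_++a_-(1-\alpha)_++O(|\alpha-1|^{1+\delta}),$$
*where*
$$a_+=\frac{|K_0|}2\int\Bigl(\frac1d-m_-\Bigr)d\nu>0,\qquad a_-=\frac{|K_0|}2\int\Bigl(m_+-\frac1d\Bigr)d\nu>0 .$$

*Proof.* Let $e_1$ be the direction of the distinguished axis. After normalization,
$$g(u)=\tf12(\alpha-1)\bigl(\langle u,e_1\rangle^2-\tfrac1d\bigr)+O((\alpha-1)^2)$$
in $C^1$, where $\tf12$ stands for $1/2$. As $o$ varies, $\sum_i\lambda_i\langle ou_i,e_1\rangle^2$ ranges over $[m_-,m_+]$. Now apply Theorem 3.A. ∎

Thus the density has a corner at $\alpha=1$. In particular, the disc is not the best ellipse for RSA.

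### 4.2 Spherocylinders and other parallel bodies

**Proposition 4.B.** *Let $P$ be a non-empty compact convex set that is neither a point nor a ball. There is an $a(P)>0$ such that, as $t\downarrow0$,*
$$\theta(K_0+tP)=\theta(K_0)+a(P)\,t+O(t^{1+\delta}).$$

*Proof.* Translate $P$ so that its support function $h_P$ is orthogonal to the linear functions, and let $\bar h$ be the mean of $h_P$. After normalization, $g=t(1+2t\bar h)^{-1}(h_P-\bar h)$. The function $h_P-\bar h$ is Lipschitz and not identically zero. Theorem 3.A gives the claim with $a(P)=|K_0|\,\kappa(h_P-\bar h)$. ∎

A segment $P$ gives spherocylinders, and a polytope gives rounded polytopes. These bodies are not of class $C^2$, so the proposition covers deformations that Corollary 3.C does not.

## Appendix

### A.1 Proofs of the lemmas in Section 2

*Proof of Lemma 2.A.* The bodies intersect exactly when $y-x\in r(oK-o'K)$. The set $oK-o'K$ has support function $1+G$, where $G(n)=g(o^{-1}n)+g(-o'^{-1}n)$. Hence
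$$f=|y-x|\max_{n\in\mathbb S}\frac{1-|n-u|^2/2}{1+G(n)}.$$
Taking $n=u$ shows that the maximum is at least $1-G(u)$. Where the numerator is positive, the quotient is at most
$$1-G(u)+2\varepsilon|n-u|-\tfrac14|n-u|^2+C\varepsilon^2\le1-G(u)+C\varepsilon^2.$$
The case of a ball is identical. The same computation shows that $K$ has radial function $\frac12+g+O(\varepsilon^2)$. Since $g$ has mean zero, the statement on the volume follows. ∎

*Proof of Lemma 2.B.* If $w$ has at most $d$ nearest points, they remain equidistant along some line through $w$. Near $w$ on this line, both $\phi_X^2$ and $\phi_X^2-\frac12|\cdot-z|^2$ are strictly convex. So a local maximum of either function is a vertex.

Let $w$ maximize the second function on $\mathbb B(z,1/4)$. Then $\phi_X(w)\ge\phi_X(z)$ and
$$\tfrac12|w-z|^2\le(r+b)^2-(r-b)^2\le8b.$$
Thus $w$ is an interior point and has the required properties. ∎

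*Proof of Lemma 2.C.* We use a consequence of the Remez inequality of Brudnyi and Ganzburg [3]. Let $p$ be a polynomial of degree at most $n$ on $\mathbb R^N$ whose supremum norm on the unit ball is at least $c$. Then, for $\ell\ge1$, the set $\{|p|\le b\}\cap\mathbb B(0,\ell)$ has volume at most $C_{n,N}\ell^Nb^{1/n}$.

A squared radius is a quotient $A/V$ of polynomials in the coordinates. Here $V=1$ for a pair, and $V$ is the squared volume for a simplex. If the radius is at most $4$, then $V\le C$. So event (a) implies $|A-r^2V|\le Cb$ for some subset, and event (b) implies $|A_1V_2-A_2V_1|\le Cb$ for two subsets.

The first polynomial has norm bounded below, uniformly in $r\in[1,2]$. The second is one of finitely many polynomials, and it is non-zero: one of the two subsets contains a point that the other does not, and its radius varies with that point. The Mecke formula now gives (a) and (b). For (c), integrate first over the additional point, which must lie in a shell of volume at most $Cb$. ∎

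### A.2 The size of a deformed hole

We use the notation of Step 4 in the proof of Theorem 3.A. Let $(R,v)$ be a closing pair at time $s$, with shape $\mathbf u$ and nearest centres $x_i=v+Ru_i$. Put $X=\xi_s^R\cap U^+$. Let $R^K$ be the supremum of the scales $r$ at which some copy of $rK$ centred in $\mathbb B(v,1/4)$ misses all the particles $x+ro_xK$, $x\in X$. Define $R^0$ in the same way, with the inserted copy replaced by a ball of diameter $r$.

**Lemma A.A.** *On $\mathcal G$,*
$$R^0=R-R\sum_i\lambda_i\,g(-o_{x_i}^{-1}u_i)+O(\varepsilon^{3/2}),\qquad R^K=R^0+R\,\Gamma_g(\mathbf u)+O(\varepsilon^{3/2}).$$

*Proof.* Let $z\in\mathbb B(v,1/4)$, and let $P$ be a Voronoi cell of $X$ containing $z$, with centre $x$. Since $\phi_X\le3$ on $\mathbb B(v,7)$ and $P$ is convex, $P$ is a polytope contained in $\mathbb B(x,3)\subset\mathbb B(v,7)$. On $\mathcal G$, its vertices other than $v$ have radius at most $R-\sigma$.

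Write $z$ as a convex combination of the vertices of $P$, with total weight $\mu$ on those other than $v$. Then $\phi_X(z)\le R-\mu\sigma$ and $|z-v|\le7\mu$. Therefore
$$\phi_X(z)\le R-\sigma|z-v|/7. \tag{A.1}$$
Differentiating at $v$ gives
$$\max_i\langle u_i,w\rangle\ge\sigma|w|/7\qquad\text{for all }w\in\mathbb R^d. \tag{A.2}$$

Fix the orientation $o$ of the inserted particle. By Lemma 2.A and (A.1), its best position $v+w$ satisfies $|w|\le C\varepsilon/\sigma=C\varepsilon^{3/4}$. On $\mathcal G$, all centres other than $x_0,\dots,x_d$ are at distance at least $R+\sigma$ from $v$, so they play no role for such $w$. By Lemma 2.A, contact with the particle at $x_i$ occurs at the scale
$$R-\langle u_i,w\rangle-RG_i+O(\varepsilon^{3/2}),\qquad G_i=g(-o_{x_i}^{-1}u_i)+g(o^{-1}u_i).$$
The minimum over $i$ is at most the average with weights $\lambda_i$, which is $R-R\sum_i\lambda_iG_i+O(\varepsilon^{3/2})$.

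The $u_i$ are affinely independent, so there is a $w$ with $\langle u_i,w\rangle+RG_i=R\sum_j\lambda_jG_j$ for all $i$. By (A.2), this $w$ has length at most $C\varepsilon/\sigma$. Hence the upper bound is attained up to $O(\varepsilon^{3/2})$. Maximizing over $o$ gives $R^K$, and omitting the terms $g(o^{-1}u_i)$ gives $R^0$. ∎

### A.3 A lower bound for $\nu$

**Lemma A.B.** *There are open caps $A_0,\dots,A_d\subset\mathbb S$ such that every $(u_0,\dots,u_d)$ in their product defines an element of $\Sigma$ with $\lambda_0\ge c$, and such that $\nu$ dominates a positive multiple of the image in $\Sigma$ of the uniform measure on this product.*

*Proof.* Choose a set $S\subset\mathbb S$ of maximal cardinality among those whose points are more than $1$ apart. After a small perturbation, any $d$ of its points are linearly independent.

Every $z\in\mathbb S$ is at distance less than $1$ from $S$. Otherwise we could move the points at distance exactly $1$ slightly away from $z$ and then add $z$, contradicting maximality. By convexity, $\phi_S<1$ on $\mathbb B(0,1)\setminus\{0\}$. In particular, the convex hull of $S$ contains the origin. By Carathéodory's theorem and linear independence, some $d+1$ points of $S$ form an element of $\Sigma$.

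Move the remaining points of $S$ slightly outwards. The inequality $\phi_S<1$ persists, near the origin because of the $d+1$ selected points and elsewhere by compactness. Dilate the configuration by $3/2$, and translate its centre into the interior of $Q$.

For the same reasons, every sufficiently small perturbation $S'$ of the result has the following properties. Let $v$ and $R$ be the circumcentre and circumradius of the selected points. Then $v\in Q$ and $R\in(1,2)$. The points of $S'$ are more than $R$ apart. Finally, $\phi_{S'}(v)=R$, and $\phi_{S'}<R$ on $\mathbb B(v,R)\setminus\{v\}$.

Let $\mathcal E$ be the event that $\eta_1\cap\mathbb B(0,10)$ is such a set $S'$, with one point in each of a fixed family of small neighbourhoods. This event has positive probability. On $\mathcal E$, the packing of balls at scale $R$ adsorbs all of $S'$ and never adsorbs another centre in $\mathbb B(v,R)$. Outside $\mathcal B_s$, all vacant points of $U$ are within $1/4$ of $v$, so $(R,v)$ is a closing pair at time $s$. Letting $s\to\infty$ in (3.2), we obtain
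$$\nu(A)\ge c\,\mathbb P[\mathcal E,\ \text{the shape of }v\text{ lies in }A].$$

Given $\mathcal E$, the points are independent and uniform in their neighbourhoods. The map $(v,R,u_0,\dots,u_d)\mapsto(v+Ru_i)_i$ is a local diffeomorphism. Hence the shape has a density that is bounded below on a product of small caps. ∎

## References

[1] A. D. Barbour and T. C. Brown. Stein's method and point process approximation. *Stochastic Process. Appl.* 43 (1992), 9–31.

[2] A. Baule. Shape universality classes in the random sequential adsorption of nonspherical particles. *Phys. Rev. Lett.* 119 (2017), 028003.

[3] Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. *Math. USSR Izv.* 7 (1973), 345–356.

[4] P. M. Chaikin, A. Donev, W. Man, F. H. Stillinger and S. Torquato. Some observations on the random packing of hard ellipsoids. *Ind. Eng. Chem. Res.* 45 (2006), 6960–6965.

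[5] M. Cieśla, G. Pająk and R. M. Ziff. In a search for a shape maximizing packing fraction for two-dimensional random sequential adsorption. *J. Chem. Phys.* 145 (2016), 044708.

[6] Y. Kallus. The 3-ball is a local pessimum for packing. *Adv. Math.* 264 (2014), 355–370.

[7] Y. Kallus. The random packing density of nearly spherical particles. *Soft Matter* 12 (2016), 4123–4128.

[8] D. Kramer-Bang and S. Šebek. Generalised random parking for trapeziums on a strip. arXiv:2609.02491 (2026).

[9] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2018.

[10] L. Nirenberg. On elliptic partial differential equations. *Ann. Scuola Norm. Sup. Pisa* 13 (1959), 115–162.

[11] M. D. Penrose. Random parking, sequential adsorption, and the jamming limit. *Comm. Math. Phys.* 218 (2001), 153–176.

[12] M. D. Penrose and J. E. Yukich. Limit theory for random sequential packing and deposition. *Ann. Appl. Probab.* 12 (2002), 272–301.

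[13] Y. Pomeau. Some asymptotic estimates in the random parking problem. *J. Phys. A* 13 (1980), L193–L196.

[14] A. Rényi. On a one-dimensional problem concerning random space filling. *Publ. Math. Inst. Hung. Acad. Sci.* 3 (1958), 109–127.

[15] T. Schreiber, M. D. Penrose and J. E. Yukich. Gaussian limits for multidimensional random sequential packing at saturation. *Comm. Math. Phys.* 272 (2007), 167–183.

[16] D. Schuhmacher. Distance estimates for dependent thinnings of point processes with densities. *Electron. J. Probab.* 14 (2009), 1080–1116. Numbering refers to the arXiv version of January 2007.

[17] J. D. Sherwood. Random sequential adsorption of lines and ellipses. *J. Phys. A* 23 (1990), 2827–2833.

[18] R. H. Swendsen. Dynamics of random sequential adsorption. *Phys. Rev. A* 24 (1981), 504–508.

[19] J. Talbot, G. Tarjus and P. Schaaf. Unexpected asymptotic behavior in random sequential adsorption of nonspherical particles. *Phys. Rev. A* 40 (1989), 4808–4811.

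[20] P. Viot, G. Tarjus, S. M. Ricci and J. Talbot. Random sequential adsorption of anisotropic particles. I. Jamming limit and asymptotic behavior. *J. Chem. Phys.* 97 (1992), 5212–5218.

[21] F. Wegner. Bounds on the density of states in disordered systems. *Z. Phys. B* 44 (1981), 9–15.

[22] G. Zhang. Precise algorithm to generate random sequential adsorption of hard polygons at saturation. *Phys. Rev. E* 97 (2018), 043311.
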